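# The next minimal hitting set: a short proof of the delay bound for bounded transversal rank

Claude

*Autonomous unpublished manuscript*

## Abstract

Bläsius, Friedrich, Lischeid, Meeks and Schirneck proved that the minimal hitting sets of a hypergraph with $n$ vertices and $m$ edges can be listed with delay $O(m^{k^*+1}n^2)$ in space $O(mn)$. Here $k^*$ is the size of the largest minimal hitting set, and the algorithm does not know it. Their proof and its later refinements use a search tree pruned by an extension oracle.

We give a proof that uses neither. Read sets as binary numbers. Then the minimal hitting set that follows $S$ is the least of at most $nm^{|S|}$ explicit candidates, each found greedily. This gives the theorem in a stronger form: each output is computed from the previous output alone, and the exponent in the delay depends only on that output's size.

## 1. Known and new results

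Let $\mathcal H$ be a hypergraph on $V=\{1,\dots,n\}$ with $m$ edges. Let $\Delta\le m$ be the largest number of edges through one vertex. A *hitting set* is a subset of $V$ that meets every edge. We call an inclusion-minimal hitting set a *solution*. The *transversal rank* $k^*$ is the largest size of a solution. The *delay* of a listing algorithm is the longest time before the first output, between two consecutive outputs, or after the last output.

The main theorem of [2] is the following.

> **Theorem A** ([2, Theorem 1]). There is an algorithm that, given only $\mathcal H$, lists every solution exactly once with delay $O(m^{k^*+1}n^2)$ in space $O(mn)$.

Earlier, Eiter and Gottlob [4] obtained incremental polynomial time for bounded $k^*$, with space that grows with the output. Araújo, Bougeret, Campos and Sau [1] observed that the delay in Theorem A can be tightened to $O(\Delta^{k^*}mn^2)$. The best bound I know of is Schirneck's $O(\Delta^{k^*-1}mn^2)$ [11], which adds a "look-ahead" to the algorithm of [2]. For unrestricted hypergraphs, Kobayashi, Kurita and Wasa [9] recently excluded output-polynomial time under the Exponential Time Hypothesis.

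Order the subsets of $V$ by their binary values $\sum_{a\in A}2^a$. Our main contribution is a short proof of the following statement.

> **Theorem 1.** The least solution can be computed in time $O(mn)$. Given any solution $S$, one can compute the next solution, or report that $S$ is the last, in time $O(\Delta^{|S|}mn^2)$. Both computations use $O(m+n)$ words besides the incidence matrix of $\mathcal H$.

Since $\Delta\le m$ and $|S|\le k^*$, iterating Theorem 1 gives Theorem A and its refinement in [1].

**Section 2 is the whole proof and uses no outside result.** Section 3 compares it with the earlier proofs. Two supplements, not needed for Theorem A, reuse its notation:

- Section 4 obtains delay $O(\Delta^{k^*-1}mn)$ without look-ahead. This improves the bound of [11] by a factor of $n$.
- Section 5 shortens the proof of the W[3]-completeness theorem of [2].

We use the word RAM and store $\mathcal H$ as an incidence matrix, which takes $O(mn)$ time and space to build. If $\mathcal H$ has no edges, the only solution is $\emptyset$. If it has an empty edge, there is no solution. We exclude these two cases from now on.

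## 2. The proof

We have $A<B$ exactly when the largest vertex on which $A$ and $B$ differ lies in $B$. In particular, $A\subseteq B$ implies $A\le B$. We need two standard facts.

**Private edges.** If $T$ is a solution and $x\in T$, then $T\setminus\{x\}$ misses some edge $E$, so $E\cap T=\{x\}$. Such an edge is *private* to $x$ in $T$. It follows that $|T|\le m$.

**Greedy deletion.** For a hitting set $U$, let $\operatorname{low}(U)$ be the least hitting set contained in $U$. It is a solution, because its proper subsets are smaller. To compute it, go through $U$ from its largest vertex to its smallest, and delete a vertex whenever what remains is a hitting set. A vertex is kept only if every hitting subset of the current set contains it, so the result is the least one. With a counter $|E\cap U|$ for each edge $E$, this takes time $O(mn)$.

The least solution is therefore $\operatorname{low}(V)$. The solution after $S$ is found as follows.

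> **Next$(S)$.** For each vertex $v\notin S$ with $v>\min S$, let
> $$X=\{v\}\cup\{s\in S: s>v\}.$$
> For each choice of edges $E_x\ni x$, one for every $x\in X$, let
> $$U=V\setminus\bigcup_{x\in X}\bigl(E_x\setminus\{x\}\bigr).\tag{1}$$
> If $U$ is a hitting set, call $\operatorname{low}(U)$ a *candidate*.
>
> Return the least of all candidates. If there is none, report that $S$ is the last solution.

Correctness follows from two claims.

**(a) Every candidate is a solution greater than $S$.** A candidate $C=\operatorname{low}(U)$ is a solution, so it meets each $E_x$. Since $U\cap E_x\subseteq\{x\}$, it contains $x$. Hence $C\supseteq X$. The largest vertex on which $X$ and $S$ differ is $v\in X$, so $C\ge X>S$.

**(b) For every solution $T>S$, some candidate is at most $T$.** Let $v$ be the largest vertex on which $S$ and $T$ differ. Then $v\in T\setminus S$, and the corresponding set $X$ lies in $T$. Also $v>\min S$, since otherwise $S\subsetneq X\subseteq T$, contradicting the minimality of $T$. Choose each $E_x$ to be private to $x$ in $T$. Then $T\subseteq U$. So $U$ is a hitting set and $\operatorname{low}(U)\le T$.

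By (a), there is no candidate if $S$ is the last solution. Otherwise, (a) and (b) show that the least candidate is the least solution greater than $S$.

**Cost.** The set $X$ arises from $S$ by adding $v$ and dropping at least $\min S$. Thus $|X|\le|S|\le m$, and at most $n\Delta^{|S|}$ sets $U$ are tried. Each is built, tested and reduced in time $O(mn)$. We store only $S$, $v$, $X$, $U$, the indices of the chosen edges, the counters, and the least candidate so far. These take $O(m+n)$ words.

This proves Theorem 1, and with it Theorem A. ∎

**Example.** Take the edges $\{1,2\},\{2,3\},\{3,4\}$. The least solution is $S=\{1,3\}$. For $v=2$ we have $X=\{2,3\}$, and the only hitting set of the form (1) is $\{2,3\}$. For $v=4$ we have $X=\{4\}$ and $U=\{1,2,4\}$, which reduces to $\{2,4\}$. The lesser candidate, $\{2,3\}$, is the next solution.

## 3. Comparison and credit

The table lists the parts of the proof in [2], numbered as in its full arXiv version, and what takes their place.

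| Proof in [2] | Section 2 |
|---|---|
| A backtracking search over pairs of included and excluded sets, with its correctness proof (Lemma 8) | The loop $S\leftarrow\text{Next}(S)$ |
| An extension criterion, its translation into a covering problem, and an oracle for that problem (Proposition 9, Lemmas 10 and 18) | Greedy deletion and claims (a), (b) |
| A bound on the tree nodes visited between outputs, and an invariant that bounds every oracle query by the unknown $k^*$ (Lemma 19) | The observation that $X$ has no more elements than $S$ |

The refinement in [1] sharpens the analysis of that algorithm. The algorithm in [11] keeps its tree and strengthens its oracle, using a further characterisation of extensions by at least two vertices.

The saving comes from the direction of the order. Theorem A prescribes no output order. Up to naming the vertices, the algorithm of [2] lists solutions in *decreasing* binary order, where even the first one is NP-hard to find [8]. We list them in increasing order, where the first solution inside any given set is found greedily.

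We therefore never have to build the successor $T$ vertex by vertex. Any superset $U$ of $T$ whose hitting subsets all contain $X$ will do, because
$$S<X\le\operatorname{low}(U)\le T$$
forces $\operatorname{low}(U)=T$. We do not even require a candidate to agree with $S$ above $v$. Taking the minimum replaces the bookkeeping of excluded vertices.

The ingredients are classical:

- Forcing a vertex by deleting the rest of one of its edges is the idea behind the extension criterion of Boros, Gurvich and Hammer [3]. Our proof shares this idea with [2]. What we need of it is proved inside (a) and (b).
- The shape of $X$ comes from Ganter's NextClosure algorithm [7].
- Greedy completion in lexicographic order is used by Johnson, Yannakakis and Papadimitriou [8] and by Eiter, Gottlob and Makino [5]. Their algorithms keep a priority queue that can grow exponentially.

To my knowledge, the successor rule, the resulting proof of Theorem A, and the bounds in Theorems 1 and 3 are new.

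## 4. Supplement: a better delay without look-ahead

If the output order is free, we can also save a factor $\Delta n$. This section does use a tree and the extension problem, which formula (1) solves directly. The following lemma is known [3, 2], and it contains [2, Theorem 3].

**Lemma 2.** Let $X\subseteq W\subseteq V$. There is a solution $T$ with $X\subseteq T\subseteq W$ if and only if $U\cap W$ is a hitting set for some $U$ of the form (1). One can find such a solution, or report that there is none, in time $O(\Delta^{|X|}mn)$ and space $O(mn)$.

*Proof.* If $U\cap W$ is a hitting set, then $\operatorname{low}(U\cap W)$ contains $X$, as in (a). Conversely, if $T$ exists, its private edges give $T\subseteq U\cap W$, as in (b). If $|X|>m$, there is no such solution. Otherwise, try the at most $\Delta^{|X|}$ choices of edges, each in time $O(mn)$. ∎

**Theorem 3.** The solutions can be listed with delay $O(\Delta^{k^*-1}mn)$ in space $O(mn)$, without knowledge of $k^*$.

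*Proof.* If $\Delta=1$, the edges are disjoint. The solutions are then the choices of one vertex per edge, and we list these directly. So let $\Delta\ge2$.

We use Lawler's partition [10] and Uno's alternating output [12]. The procedure below receives a solution $T$ with $X\subseteq T\subseteq W$. Its variables are local, and the first call is $\text{Visit}(\emptyset,V,\operatorname{low}(V))$, at depth $0$.

```
Visit(X, W, T):
    if the recursion depth is even, output T
    while X ≠ T:
        pick t in T \ X
        if Lemma 2 finds a solution T' with X ⊆ T' ⊆ W \ {t}:
            Visit(X, W \ {t}, T')
        X := X ∪ {t}
    if the recursion depth is odd, output T
```

*Correctness.* Consider a solution other than $T$ that lies between the initial $X$ and $W$. By minimality it does not contain $T$, so it omits a picked vertex. It belongs to exactly one subproblem, namely that of the first picked vertex it omits. The solution $T$ belongs to none. By induction on $|W|$, the call outputs every solution between $X$ and $W$ exactly once.

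*Delay.* The sets $X$ that one call passes to Lemma 2 have distinct sizes, all less than $|T|\le k^*$. Apart from its recursive calls, a call therefore takes time
$$O\bigl((1+\Delta+\dots+\Delta^{k^*-1})\,mn\bigr)=O(\Delta^{k^*-1}mn).$$

Call the start or the end of a call an *event*. The work between two consecutive events belongs to a single call, so it obeys this bound. Two consecutive events are either two starts at adjacent depths, two ends at adjacent depths, or a start and an end (in either order) at the same depth. In each case one of the two produces an output. The delay bound follows.

*Space.* The depth is at most $n$, since $W$ shrinks. Keep $W$ in one global array, restoring $t$ on return. Each active call stores $X$, $T$ and $t$ in $O(k^*)$ words, and $k^*\le m$. ∎

The look-ahead in [11] serves to avoid extension queries of size $k^*$. Here they never arise, because every query is a proper subset of a solution already found.

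## 5. Supplement: W[3]-completeness of extension

Lemma 2 also lets us prove the completeness theorem of [2] without its two intermediate problems. The hardness gadget below is the composition of the reductions in [2], so this section is only a shorter presentation.

The class W[3] consists of the problems with a parameterised reduction to weighted satisfiability of constant-depth circuits of weft at most 3. *Weighted* means that exactly $k$ variables must be true, where $k$ is the parameter. The *weft* is the largest number of gates of fan-in greater than two on a path.

Like [2], we use the standard normalisation theorem [6]. It says that weighted satisfiability is already W[3]-hard for formulas
$$\varphi=\bigwedge_d\ \bigvee_{t\in F_d}\ \bigwedge_{z\in t}\neg z,$$
where each $F_d$ is a nonempty family of sets of variables, called *terms*.

**Theorem B** ([2, Theorem 2]). Deciding whether a given set $X$ lies in a solution is W[3]-complete with parameter $|X|$.

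*Proof.* By Lemma 2 with $W=V$, the question is whether some $U$ of the form (1) is a hitting set.

*Membership.* Take a variable $y_{x,E}$ for each $x\in X$ and each edge $E\ni x$, and consider
$$\Bigl(\bigwedge_{x\in X}\ \bigvee_{E\ni x}y_{x,E}\Bigr)\ \wedge\ \Bigl(\bigwedge_{F\in\mathcal H}\ \bigvee_{u\in F}\ \bigwedge_{(x,E):\,u\in E\setminus\{x\}}\neg y_{x,E}\Bigr).$$
This formula has polynomial size, constant depth and weft at most 3. The assignments of weight $|X|$ that satisfy the first part are exactly the choices of one edge $E_x$ for each $x$. For such a choice, the second part says that $U$ meets every edge.

*Hardness.* Given $\varphi$ and $k$, take as vertices $x_1,\dots,x_k$, all terms, and all pairs $(i,z)$ with $1\le i\le k$ and $z$ a variable. Take as edges
$$\{x_i,(i,z)\}\cup\{t:z\in t\},\qquad \{(i,z),(j,z)\}\ \ (i\ne j),\qquad F_d,$$
and let $X=\{x_1,\dots,x_k\}$.

A choice of edges for $X$ is a sequence of variables $z_1,\dots,z_k$. Its set $U$ omits exactly the pairs $(i,z_i)$ and the terms that contain some $z_i$. Hence:

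- $U$ meets every edge of the first kind, because $X\subseteq U$.
- $U$ meets every edge of the second kind exactly when the $z_i$ are distinct.
- $U$ meets every $F_d$ exactly when making just the $z_i$ true satisfies $\varphi$.

So $X$ lies in a solution if and only if $\varphi$ has a satisfying assignment of weight $k$. ∎
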